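\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Bl}{Bl}

\title{Combinatorial zeta functions of arbitrary semilattices and resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Veer attached a zeta function to every finite ranked atomic lattice, and proved that it does not depend on the building set used to define it. We extend this theorem to every finite meet-semilattice, from building sets to all toric resolutions, and from ranks of Chow rings to their graded characters. We also give a closed formula for the common value. The theorem does not extend to all resolutions by combinatorial blowups, and we determine exactly those to which it does. Finally we show that the zeta function can be computed on any log resolution, toric or not, of an associated toric variety.
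\end{abstract}
\maketitle

\section{Introduction}
The wonderful models of De Concini and Procesi \cite{DP} resolve a hyperplane arrangement by blowing up the strata in a building set. Feichtner and Kozlov \cite{FK} carried this process over to any finite meet-semilattice $\L$. There is a combinatorial blowup $\Bl_p\L$, and blowing up a building set $\G$ turns $\L$ into the complex $N(\G)$ of nested sets. For a ranked atomic lattice, van der Veer \cite{vdV} used this to define
\begin{equation}\label{eq:vdv}
Z_\L^\G(s)=\sum_{S\in N(\G)}\rk D(\L,\G,S)\prod_{A\in S}\Big(\frac1{n_As+k_A}-1\Big).
\end{equation}
Here $n_A$ counts the atoms below $A$, $k_A$ is its rank, and the ring $D(\L,\G,S)$ stands in for the cohomology of a closed stratum. His main theorem says that \eqref{eq:vdv} is the same for all $\G$. Its model, the topological zeta function of Denef and Loeser \cite{DL}, is the same for all log resolutions, and building sets account for only finitely many of these.

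In this article we drop the assumptions that $\L$ is ranked, atomic and a lattice, and we go beyond building sets. Let $E$ be the set of join-irreducible elements of a finite meet-semilattice $\L$. For $y\in\L$ let $v_y\in\Z^E$ be the indicator vector of $E_y=\{e\in E\mid e\le y\}$. The cones spanned by $\{v_y\}_{y\in C}$, where $C$ is a chain in $\L\setminus\{\hat0\}$, form a unimodular fan $\Sigma_\L$. We denote its support by $T(\L)$. A \emph{weight} is a function $\alpha:\L\to\R$ that is zero at $\hat0$ and positive elsewhere. We extend it to $T(\L)$ by $\alpha(v_y)=\alpha(y)$ and linearity on the cones of $\Sigma_\L$. The \emph{standard weight} is $\alpha(y)=n_ys+k_y$ with $s>0$, where $n_y=|E_y|$ and $k_y$ is the length of a longest chain in $[\hat0,y]$.

We identify a simplicial cone with its set of primitive generators, and we let $0<q<1$.

\begin{defi}\label{def:zeta}
A \emph{toric resolution} of $(\L,\alpha)$ is a unimodular fan with support $T(\L)$ on each cone of which $\alpha$ is linear. For a cone $S$ of a simplicial fan $\Sigma$ in $\R^E$ we put
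$$D(\Sigma,S)=\Z[x_u]\Big/\Big(\prod_{u\in H}x_u\ \ (H\cup S\notin\Sigma),\quad \sum_u u_ex_u\ \ (e\in E)\Big),$$
where $u$ runs over the primitive generators of the rays. If $g$ is an automorphism of $\Z^E$ of finite order that preserves $\Sigma$, we define
$$Z^{\Sigma,\alpha}_g(q)=\sum_{S\in\Sigma,\ gS=S}\chi_\Sigma(S)\prod_{O\subseteq S}\Big(\frac{1-q^{|O|}}{1-q^{\alpha(O)}}-1\Big),\qquad
\chi_\Sigma(S)=\sum_i\tr\big(g\mid D^i(\Sigma,S)\otimes\Q\big)q^i,$$
where $O$ runs over the $g$-orbits in $S$ and $\alpha(O)=\sum_{u\in O}\alpha(u)$.
\end{defi}

For $y\le z$ let $d(y,z)$ be the least size of a set $I\subseteq E$ with $z=y\vee\bigvee I$. Automorphisms of $\L$ act on $\Z^E$ by permuting $E$. Our main result is:

\begin{thm}\label{main}
Let $\L$ be a finite meet-semilattice, $\alpha$ a weight and $g$ an automorphism of $\L$. For every $g$-stable toric resolution $\Sigma$ of $(\L,\alpha)$,
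$$Z^{\Sigma,\alpha}_g(q)=\sum_{k\geq0}\ \sum_{\substack{\hat0=y_0<y_1<\dots<y_k\\ gy_i=y_i}}\ \prod_{i=1}^k\Big(\frac{1-q^{d(y_{i-1},y_i)}}{1-q^{\alpha(y_i)}}-1\Big).$$
In particular $Z_g^{\Sigma,\alpha}$ is independent of $\Sigma$.
\end{thm}

We write $Z_\L^\alpha$ for the limit as $q\to1$ when $g=1$, and $Z_\L(s)$ when $\alpha$ is standard. Every building set gives a toric resolution for the standard weight, and for ranked atomic lattices the limit of Definition \ref{def:zeta} is then \eqref{eq:vdv}, term by term (Proposition \ref{prop:fans} and Lemma \ref{lemma:compare}). So Theorem \ref{main} contains van der Veer's theorem.

One could hope that \emph{every} sequence of combinatorial blowups ending in a simplicial complex computes the zeta function. This is false, and we can say exactly when it holds. Call $p\ne\hat0$ \emph{admissible} if $[\hat0,p]$ is a direct factor of $[\hat0,y]$ for all $y\ge p$. The $B$-functions of \cite{vdV} are the functions that are additive on direct products, and they can be transported along any blowup; see Section \ref{sec:res}.

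\begin{thm}\label{sharp}
Let $\L_0=\L$ be a finite meet-semilattice, let $\L_{j+1}=\Bl_{p_j}\L_j$ for $0\le j<m$, and suppose that $\L_m$ is the face poset of a simplicial complex $\Delta$. The following are equivalent.
\begin{enumerate}
\item Each $p_j$ is admissible in $\L_j$.
\item There is a function $\chi:\Delta\to\R$ such that, for every weight $\alpha$ that is a $B$-function,
$$Z_\L^\alpha=\sum_{S\in\Delta}\chi(S)\prod_{A\in S}\big(\alpha(A)^{-1}-1\big).$$
\end{enumerate}
In that case $\Delta$ is the complex of cones of a toric resolution $\Sigma$, and necessarily $\chi(S)=\rk D(\Sigma,S)$.
\end{thm}

In Theorem \ref{log} we show that, for $g=1$, one may also use log resolutions that are not toric.

The closest earlier work is that of Jensen, Kutler and Usatine \cite{JKU}. For geometric lattices, $g=1$ and fans coming from building sets, they proved the graded independence statement by means of a sum over the lattice points of the Bergman fan. Theorem \ref{fans} and Proposition \ref{prop:omega} extend that sum. Hilbert series for building sets of polymatroids are studied in \cite{EFMPV}. For matroids, Ferroni and Vecchi \cite{FV} gave closed formulas for $Z_\L(s)$, one of them a sum over saturated chains, and Mengesha, Miranda and Sun \cite{MMS} studied its M\"obius transform, which reappears in Section \ref{sec:zeta}. The idea of allowing all unimodular fans on a given support comes from the work of Ardila, Denham and Huh on Lefschetz fans \cite{ADH}. They use weak factorisation. We use a direct decomposition of modules, which respects the action of $g$.

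\subsection{Notation and conventions}
Posets and fans are finite, and cones are rational and pointed. An element of $\L$ is join-irreducible if it covers exactly one element. Thus $y=\bigvee E_y$, and $E$ is the set of atoms if $\L$ is atomic. Standard basis vectors are written $\e_i$. The fixed elements of $\L$ and the $g$-stable cones of $\Sigma$ are denoted by $\L^g$ and $\Sigma^g$, and $O$ always denotes a $g$-orbit. For a graded vector space $M$ with an action of $g$ we write $\tr M=\sum_i\tr(g\mid M^i)q^i$. Finally $[n]_q=(1-q^n)/(1-q)$.

\section{Combinatorial resolutions and their fans}\label{sec:res}
We first collect the notions that we need from \cite{FK}. Write $y=p\oplus p'$ if the join map $[\hat0,p]\times[\hat0,p']\to[\hat0,y]$ is an isomorphism. We then call $p$ a \emph{factor} of $y$, so that $p\neq\hat0$ is admissible when it is a factor of every $y\ge p$. Let $\Irr(\L)$ be the set of $y\ne\hat0$ with no factors other than $\hat0$ and $y$.

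\begin{defi}
A set $\G\subseteq\L\setminus\{\hat0\}$ is a \emph{building set} if every $y\neq\hat0$ is the direct sum of the elements of $\max\G_{\le y}$. A subset of $\G$ is \emph{nested} if each of its antichains of size at least two has a join, and this join lies outside $\G$.

For $p\neq\hat0$, the \emph{blowup} $\Bl_p\L$ consists of the elements $y\not\ge p$ of $\L$, and of symbols $(p,y)$ for those $y\not\ge p$ for which $p\vee y$ exists. Its order relations are $z\le y$, $z\le(p,y)$ and $(p,z)\le(p,y)$, for $z\le y$ in $\L$.
\end{defi}

We use the following results of \cite[Sections 2 and 3]{FK}. The poset $\Bl_p\L$ is a meet-semilattice, and $\Irr(\L)$ is a building set. If $S$ is nested, then
\begin{equation}\label{eq:nested}
\max\G_{\le\bigvee S}=\max S.
\end{equation}
Blowing up all elements of a building set $\G$, larger elements first, gives the face poset of $N(\G)$, the vertex $b$ corresponding to the atom $(b,\hat0)$.

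Put $F(y)=\max\Irr(\L)_{\le y}$. If $y=p\oplus p'$, every irreducible element below $y$ lies below $p$ or below $p'$, so $F(y)=F(p)\sqcup F(p')$. Hence $p$ is a factor of $y$ if and only if $F(p)\subseteq F(y)$.

\begin{defi}
A function $\alpha$ from $\L$ to a real vector space is a \emph{$B$-function} if $\alpha(y)=\sum_{z\in F(y)}\alpha(z)$ for all $y$. Equivalently, $\alpha(p\oplus p')=\alpha(p)+\alpha(p')$ always. Its \emph{transport} to $\Bl_p\L$ is given by $y\mapsto\alpha(y)$ and $(p,y)\mapsto\alpha(p)+\alpha(y)$.
\end{defi}

The functions $v_y$, $n_y$ and $k_y$ are $B$-functions. Let $\L'=\Bl_p\L$ and $\epsilon=(p,\hat0)$. In $\L'$ the interval $[\hat0,y]$ is the same as in $\L$, and $(p,y)=y\oplus\epsilon$. So the transport of a $B$-function is a $B$-function. Moreover, the irreducible elements of $\L'$ are $\epsilon$ and those irreducible elements of $\L$ that are not above $p$, and the same holds for the join-irreducible elements $E'$. Let $\beta:\R^{E'}\to\R^E$ be the linear map that sends $\e_\epsilon$ to $v_p$ and fixes the other basis vectors.

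\begin{lemma}\label{lemma:blowup}
If $p$ is admissible, then $\beta$ is a bijection $T(\L')\to T(\L)$, and also a bijection on lattice points. If $\alpha$ is a $B$-function with transport $\alpha'$, then $\alpha'=\alpha\circ\beta$ on $T(\L')$.
\end{lemma}
\begin{proof}
A vector $w\in\R_{\ge0}^E$ lies in $T(\L)$ if and only if for each $t>0$ we have $\{e\mid w_e\ge t\}=E_{w(t)}$ for some $w(t)\in\L$. In that case $\alpha(w)=\int_0^\infty\alpha(w(t))\,dt$. Write $T_y=T([\hat0,y])$, so that $T(\L)=\bigcup_yT_y$. This description shows that $T_{p\oplus p'}=T_p\times T_{p'}$, and that $\alpha$ is the sum of its values on the two components. It also shows, first for $y=p$ and then by admissibility for all $y\ge p$, that
\begin{equation}\label{eq:shift}
w+tv_p\in T_y\quad\text{and}\quad\alpha(w+tv_p)=\alpha(w)+t\alpha(p)\qquad\text{for }w\in T_y,\ \ t\ge-\min_{e\in E_p}w_e.
\end{equation}

Since $(p,y)=y\oplus\epsilon$, the points of $T(\L')$ are the vectors $w+t\e_\epsilon$ with $w\in T_y$, $y\not\ge p$ and $t\ge0$, where $t=0$ unless $p\vee y$ exists. At such a point $\alpha'$ equals $\alpha(w)+t\alpha(p)$. By \eqref{eq:shift}, $\beta$ maps $T(\L')$ into $T(\L)$ and $\alpha'=\alpha\circ\beta$. As $y\not\geq p$, the number $t$ is the minimum of $w+tv_p$ on $E_p$, so the map is injective.

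Conversely let $w\in T(\L)$ have support $E_y$, and let $t$ be its minimum on $E_p$. If $t=0$, then $y\not\ge p$ and $w\in T(\L')$. If $t>0$, then $y\ge p$, and $w-tv_p\in T_y$ has support $E_z$ with $z\not\ge p$. So $(w-tv_p)+t\e_\epsilon$ is a preimage of $w$ in $T(\L')$. In both cases the preimage is integral if and only if $w$ is.
\end{proof}

\begin{prop}\label{prop:fans}
Suppose that a sequence of admissible blowups turns $\L$ into the face poset of a simplicial complex $\Delta$. Then the transported vectors $v_A$, for $A$ a vertex, realise $\Delta$ as a unimodular fan with support $T(\L)$. Every $B$-function $\alpha$ is linear on its cones, and $\alpha(v_A)$ is the transported value $\alpha(A)$.

This applies to the blowup of a building set $\G$, and gives a fan $\Sigma_\G$ with cones $\{v_A\}_{A\in S}$, $S\in N(\G)$.
\end{prop}
\begin{proof}
For the face poset of $\Delta$, the set $T$ is the union of the coordinate cones $\R_{\ge0}^S$ with $S\in\Delta$, and $B$-functions are linear on these. By Lemma \ref{lemma:blowup}, the composite of the maps $\beta$ takes this union bijectively to $T(\L)$. So the images of the coordinate cones form a simplicial fan with the stated properties. It is unimodular because the map is bijective on lattice points.

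Let $b_0,b_1,\dots$ list $\G$ with larger elements first. By induction, after blowing up $b_0,\dots,b_{j-1}$ every element is the direct sum of some new atoms and an element $y\in\L$ that lies above none of $b_0,\dots,b_{j-1}$. If such an element lies above $b_j$, then so does $y$, and $b_j\in\max\G_{\le y}$. Hence $b_j$ is a factor of $y$, and $b_j$ is admissible.
\end{proof}

For an atomic lattice, the ring $D(\L,\G,S)$ of \cite{vdV} is the quotient of $\Z[x_A\mid A\in\G]$ by the elements
\begin{equation}\label{eq:rel}
h_B^{\,d(y,B)}\prod_{A\in H}x_A,\qquad h_B=\sum_{C\ge B}x_C,\qquad y=\bigvee(H\cup S_{<B}),
\end{equation}
for $B\in\G$ and $H\subseteq\G_{<B}$. The case $S=\emptyset$ of the next lemma is due to Feichtner and Yuzvinsky \cite{FY}. For the fans $\Sigma_\G$ in the atomic case see \cite{FY,FM}.

\begin{lemma}\label{lemma:compare}
If $\L$ is an atomic lattice, then $D(\L,\G,S)=D(\Sigma_\G,S)$.
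\end{lemma}
\begin{proof}
When $B$ is an atom, \eqref{eq:rel} is the linear relation of Definition \ref{def:zeta}. If $H\cup S$ is not nested, it contains an antichain $I$ with $|I|\ge2$ and $B=\bigvee I\in\G$. Then \eqref{eq:rel}, for $B$ and $H\cap I$, is a monomial dividing $\prod_{A\in H}x_A$.

Conversely, we show that \eqref{eq:rel} vanishes in $D(\Sigma_\G,S)$. Write $B=y\vee e_1\vee\dots\vee e_n$ with $n=d(y,B)$. The linear relation for $e_i$ gives $-h_B=\sum_{C\ge e_i,\,C\not\ge B}x_C$. So \eqref{eq:rel} is, up to sign, a sum of monomials $x_{C_1}\cdots x_{C_n}\prod_{A\in H}x_A$ with $C_i\ge e_i$ and $C_i\not\ge B$. The set $H\cup S_{<B}\cup\{C_1,\dots,C_n\}$ has join $\ge B$, but no member $\ge B$. By \eqref{eq:nested} it is not nested, so the monomial vanishes.
\end{proof}

\section{Refinements of fans}
In this section $g$ is an automorphism of $\Z^E$ of finite order, and $\Sigma$ is any $g$-stable simplicial fan. For $S\in\Sigma^g$ we put $b_S=\prod_{O\subseteq S}q^{|O|}/(1-q^{|O|})$ and
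\begin{equation}\label{eq:omega}
\omega_\Sigma(S)=\prod_{O\subseteq S}(1-q^{|O|})\sum_{S\subseteq U\in\Sigma^g}\chi_\Sigma(U)\prod_{O\subseteq U\setminus S}(-q^{|O|}).
\end{equation}
By inclusion-exclusion on sets of orbits, $\omega_\Sigma$ is the unique solution of
\begin{equation}\label{eq:inverse}
q^{|S|}\chi_\Sigma(S)=\sum_{S\subseteq U\in\Sigma^g}b_U\,\omega_\Sigma(U)\qquad(S\in\Sigma^g).
\end{equation}

Let $R$ be the ring of continuous functions on $|\Sigma|$ that are rational polynomials on each cone. It is the face ring of $\Sigma$, where $x_u$ is the conewise linear function equal to $1$ at $u$ and to $0$ at the other generators; see \cite{Brion}. Thus the monomials whose variables form a cone are a basis of $R$, and $b_S$ is the graded trace on the span of those whose set of variables is $S$. The element $\sum_uu_ex_u$ is the $e$-th coordinate function. For a module $M$ we write $\overline M$ for its quotient by the coordinate functions. With $x_S=\prod_{u\in S}x_u$, multiplication by $x_S$ identifies $D(\Sigma,S)\otimes\Q$ with $\overline{x_SR}$. Hence
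\begin{equation}\label{eq:trace}
\tr\overline{x_SR}=q^{|S|}\chi_\Sigma(S).
\end{equation}

Let $\Sigma'$ be a $g$-stable simplicial refinement of $\Sigma$, with ring $R'\supseteq R$. The \emph{carrier} $c(\rho)$ of $\rho\in\Sigma'$ is the smallest cone of $\Sigma$ containing it. The next proof is an equivariant form of the proof of the decomposition theorem for fans \cite{BBFK,BL}. The spaces $L_\sigma$ in it are versions of Stanley's local face modules \cite{Stanley}.

\begin{prop}\label{prop:refine}
For every $g$-stable cone $\rho\in\Sigma'$ we have $\omega_{\Sigma'}(\rho)=\omega_\Sigma(c(\rho))$.
\end{prop}
\begin{proof}
Fix a $g$-stable cone $\tau\in\Sigma'$ and let $M=x_\tau R'$. The carrier of a monomial is the carrier of its set of variables. Let $M^\sigma$ be the span of the monomials of $M$ with carrier $\sigma$. These vanish on every cone of $\Sigma$ that does not contain $\sigma$. For a subfan $\Omega\subseteq\Sigma$, the space $M|_\Omega$ of restrictions to $|\Omega|$ has as a basis the monomials with carrier in $\Omega$. The same remarks apply to the modules $x_\sigma R$.

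Choose graded subspaces $L_\sigma\subseteq M^\sigma$ that map isomorphically onto the image of $M^\sigma$ in $\overline{M|_\sigma}$. By Maschke's theorem for the stabilisers, we can arrange that $gL_\sigma=L_{g\sigma}$. Consider
$$\Phi:N=\bigoplus_{\sigma\in\Sigma}x_\sigma R\otimes_\Q L_\sigma\longrightarrow M,\qquad x_\sigma r\otimes\ell\longmapsto r\ell.$$
If $x_\sigma r$ vanishes on a cone $\kappa\in\Sigma$, then so does $r\ell$: we have $r|_\kappa=0$ if $\sigma\subseteq\kappa$, and $\ell|_\kappa=0$ otherwise. So $\Phi$ is well defined, and it induces maps $\Phi_\Omega:N|_\Omega\to M|_\Omega$. It is $R$-linear and commutes with $g$. We shift the grading of the summands so that it preserves degrees. We show that $\Phi_\Omega$ is bijective by induction on the number of cones of $\Omega$, starting from $\Omega=\emptyset$.

\textbf{Case 1:} $\Omega$ consists of the faces of one cone $\kappa$. Then $R|_\kappa$ is a polynomial ring, and the coordinate functions generate its graded maximal ideal. The module $N|_\kappa$ is free over it. The module $M|_\kappa$ is zero if $\tau\not\subseteq\kappa$. Otherwise it is, up to a shift, the face ring of the star of $\tau$ in a triangulation of a simplex. By Reisner's theorem \cite{Reisner} this ring is Cohen--Macaulay of dimension $\dim\kappa$. It is finite over $R|_\kappa$, and hence free. So it suffices to show that $\overline{\Phi_\kappa}$ is bijective.

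For a proper face $\sigma$ of $\kappa$, the $R|_\kappa$-module $(x_\sigma R)|_{\partial\kappa}$ is nonzero and cyclic. Therefore
$$\overline{N|_\kappa}=\bigoplus_{\sigma\subseteq\kappa}L_\sigma,\qquad\overline{N|_{\partial\kappa}}=\bigoplus_{\sigma\subsetneq\kappa}L_\sigma .$$
The kernel of the surjection $\overline{M|_\kappa}\to\overline{M|_{\partial\kappa}}$ is the image of $M^\kappa$, which is $L_\kappa$. Since $\Phi_{\partial\kappa}$ is bijective by induction, so is $\overline{\Phi_\kappa}$.

It follows that $\Phi_\kappa$ also induces an isomorphism between the kernels of restriction from $\kappa$ to $\partial\kappa$. We write it as $N^\kappa\cong M^\kappa$.

\textbf{Case 2:} $\Omega$ has more than one maximal cone. Let $\kappa$ be one of them. The kernels of restriction from $\Omega$ to $\Omega\setminus\{\kappa\}$ are identified with $N^\kappa$ and $M^\kappa$ by restriction to $\kappa$. The claim follows from the induction hypothesis and the five lemma.

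We now take traces. For $\sigma\in\Sigma^g$ put $\lambda_\sigma=q^{-|\sigma|}\tr L_\sigma$. The summands indexed by other cones are moved by $g$ and contribute nothing. For $\kappa\in\Sigma^g$ we get $\tr N^\kappa=b_\kappa\sum_{\sigma\in\Sigma^g,\,\sigma\subseteq\kappa}\lambda_\sigma$. By \eqref{eq:trace} and \eqref{eq:inverse},
$$\tr\overline N=\sum_{\sigma\in\Sigma^g}\lambda_\sigma q^{|\sigma|}\chi_\Sigma(\sigma)=\sum_{\kappa\in\Sigma^g}\omega_\Sigma(\kappa)\tr N^\kappa.$$
Using $\Phi$ to replace $N$ by $M$, we find
$$q^{|\tau|}\chi_{\Sigma'}(\tau)=\sum_{\kappa\in\Sigma^g}\omega_\Sigma(\kappa)\tr M^\kappa=\sum_{\tau\subseteq\rho\in(\Sigma')^g}b_\rho\,\omega_\Sigma(c(\rho)).$$
This holds for all $\tau$, so $\omega_\Sigma\circ c$ solves the system \eqref{eq:inverse} for $\Sigma'$.
\end{proof}

\begin{thm}\label{fans}
Let $w\in|\Sigma|$ be fixed by $g$, and let $S$ be the cone that contains $w$ in its relative interior. Then $\omega(w)=\omega_\Sigma(S)$ depends only on $w$, $g$ and the support $|\Sigma|$. If $\Sigma$ is unimodular, and $\alpha$ is linear on its cones and positive away from $0$, then
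$$Z_g^{\Sigma,\alpha}(q)=\sum_{w\in|\Sigma|\cap\Z^E,\ gw=w}\omega(w)\,q^{\alpha(w)}.$$
\end{thm}
\begin{proof}
Two $g$-stable simplicial fans with the same support have a common $g$-stable simplicial refinement. Indeed, intersect their cones and subdivide barycentrically, taking as barycentre of a cone the sum of its primitive ray generators. So the first claim follows from Proposition \ref{prop:refine}.

For the second, substitute
$$\frac{1-q^{|O|}}{1-q^{\alpha(O)}}-1=-q^{|O|}+(1-q^{|O|})\frac{q^{\alpha(O)}}{1-q^{\alpha(O)}}$$
in Definition \ref{def:zeta} and expand. This gives
\begin{equation}\label{eq:open}
Z_g^{\Sigma,\alpha}(q)=\sum_{S\in\Sigma^g}\omega_\Sigma(S)\prod_{O\subseteq S}\frac{q^{\alpha(O)}}{1-q^{\alpha(O)}}.
\end{equation}
By unimodularity, the fixed lattice points in the relative interior of $S$ are the combinations of the vectors $\sum_{u\in O}u$ with positive integer coefficients. The product in \eqref{eq:open} is the sum of $q^{\alpha(w)}$ over these points.
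\end{proof}

\section{Euler characteristics of chains}
It remains to compute with one fan, and we choose $\Sigma_\L$. For $a\in\L$ let
$$D_a(\L)=\Z[x_y\mid y>a]\Big/\Big(x_yx_z\ \ (y,z\text{ incomparable}),\quad\sum_{y>a,\ y\ge e}x_y\ \ (e\in E\setminus E_a)\Big).$$
For atomic lattices and $a=\hat0$ the following basis is that of \cite{FY}. Our proof imitates Keel's description of the Chow ring of a blowup \cite{Keel}.

\begin{prop}\label{prop:basis}
The monomials $x_{y_1}^{m_1}\cdots x_{y_k}^{m_k}$ with $k\geq0$, $a=y_0<y_1<\dots<y_k$ and $0<m_i<d(y_{i-1},y_i)$ form a $\Z$-basis of $D_a(\L)$.
\end{prop}
\begin{proof}
The function $d$ satisfies the triangle inequality, and
\begin{equation}\label{eq:d}
d(y,y\vee z)\le d(b,z)\qquad\text{if }b\le y,\ b\le z\text{ and }y\vee z\text{ exists}.
\end{equation}
Put $h_z=\sum_{y\ge z}x_y$, and read $h_{y\vee z}$ as $0$ if the join does not exist. For an upper set $U\subseteq\L_{>a}$ let $D_{a,U}$ be the quotient of $\Z[x_y\mid y\in U]$ by the following elements, for $y,z\in U$:
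$$x_yx_z\ \ (y,z\text{ incomparable}),\qquad h_z^{d(a,z)},\qquad x_yh_z^{d(y,z)}\ \ (y<z).$$

For $U=\L_{>a}$ this ring is $D_a(\L)$. Indeed, the nonzero linear relations of $D_a(\L)$ are the elements $h_{a\vee e}$, and $d(a,a\vee e)=1$. Conversely let $a\le y<z=y\vee e_1\vee\dots\vee e_n$ with $n=d(y,z)$, and set $x_a=1$. As in Lemma \ref{lemma:compare}, in $D_a(\L)$ the element $x_y(-h_z)^n$ is a sum of monomials $x_yx_{c_1}\cdots x_{c_n}$ with $c_i>a$, $c_i\ge e_i$ and $c_i\not\ge z$. The elements $y,c_1,\dots,c_n$ cannot form a chain, since its top would be $\ge z$. So these monomials vanish.

We prove by induction on $|U|$, for all $a$, that the stated monomials with all $y_1,\dots,y_k\in U$ form a basis of $D_{a,U}$. This is clear for $U=\emptyset$. Let $p$ be minimal in $U$, and put $A=D_{a,U\setminus\{p\}}$, $n=d(a,p)$ and $h=\sum_{y>p}x_y$. Then
$$D_{a,U}=A[x_p]\big/\big(x_pJ,\ (x_p+h)^n\big),$$
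where $J\subseteq A$ is generated by the $x_z$ with $z\not>p$ and the $h_z^{d(p,z)}$ with $z>p$. Setting the first of these to zero turns each $h_z$ into $h_{p\vee z}$. Since $d(p,p\vee z)\le d(a,z)$, we get $A/J=D_{p,\L_{>p}}$.

We claim that $h^nJ=0$ in $A$. If $z\not>p$, then $x_zh^n=x_zh_{z\vee p}^n=0$ by \eqref{eq:d}. Now let $z>p$. The difference $h-h_z$ is a sum of variables $x_y$ with $y>p$ and $y\not\ge z$. For these, $x_yh_z^{d(p,z)}=x_yh_{y\vee z}^{d(p,z)}=0$, again by \eqref{eq:d}. Hence $h^nh_z^{d(p,z)}=h_z^{n+d(p,z)}$, which is zero by the triangle inequality.

In $A[x_p]/(x_pJ)=A\oplus x_p(A/J)[x_p]$, the element $f=(x_p+h)^n$ is therefore killed by $J$, and the ideal it generates is $(A/J)[x_p]\cdot f$. As $f$ is monic, division with remainder gives
$$D_{a,U}=A\oplus\bigoplus_{0<j<n}x_p^j\,(A/J).$$
The induction hypothesis applies to both $A$ and $A/J$.
\end{proof}

Let $g$ be an automorphism of $\L$. We use matrices indexed by $\L^g$ whose entry at $(y,z)$ is zero unless $y\le z$. For $y\le z$ put
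$$\zeta(y,z)=1,\qquad Q(y,z)=q^{d(y,z)},\qquad P(y,z)=1-[d(y,z)]_q.$$
These matrices are unitriangular, and $Q=(1-q)P+q\zeta$. Let $\mathbf 1$ be the column vector of ones, and put $m=Q^{-1}\zeta$ and $m_\infty=Q^{-1}\mathbf1$. A $g$-stable chain is fixed pointwise, so the $g$-stable cones of $\Sigma_\L$ are the chains in $\L^g\setminus\{\hat0\}$.

\begin{prop}\label{prop:omega}
For such a chain $S=\{y_1<\dots<y_k\}$, and $y_0=\hat0$,
$$\omega_{\Sigma_\L}(S)=m(y_0,y_1)\cdots m(y_{k-1},y_k)\,m_\infty(y_k).$$
\end{prop}
\begin{proof}
In $D(\Sigma_\L,S)$ we may discard the variables $x_y$ with $y$ incomparable to some $y_i$. The remaining monomial relations do not involve the $x_{y_i}$. For $e\in E_{y_i}\setminus E_{y_{i-1}}$ the linear relation is $h_{y_i}+\sum x_y$, the sum being over the $y\geq e$ with $y_{i-1}<y<y_i$. Taking $h_{y_i}$ as a variable in place of $x_{y_i}$ gives a $g$-equivariant isomorphism
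$$D(\Sigma_\L,S)\cong D_{y_0}([\hat0,y_1])\otimes\dots\otimes D_{y_{k-1}}([\hat0,y_k])\otimes D_{y_k}(\L).$$
Let $H(y,z)$ and $H_\infty(y)$ be the graded traces of $g$ on $D_y([\hat0,z])$ and $D_y(\L)$. Then $\chi_{\Sigma_\L}(S)=H(y_0,y_1)\cdots H(y_{k-1},y_k)H_\infty(y_k)$.

The basis in Proposition \ref{prop:basis} is permuted by $g$. Sorting the fixed monomials by their lowest variable gives
$$H_\infty(y)=1+\sum_{y<p\in\L^g}\big([d(y,p)]_q-1\big)H_\infty(p),$$
that is, $PH_\infty=\mathbf1$. The same count in each interval $[\hat0,z]$ gives $PH=\zeta$. Put $C=H-1$, which is nilpotent. Then $1+qC=(1-q)+qH=P^{-1}Q$.

In \eqref{eq:omega}, the chain $U$ is obtained by inserting elements into the gaps of $S$ and above $y_k$, each with a factor $-q$. So the gap from $y_{i-1}$ to $y_i$ contributes the corresponding entry of
$$(1+qC)^{-1}(1-q)C=(1+qC)^{-1}H-1=Q^{-1}\zeta-1,$$
and the part above $y_k$ contributes the entry of $(1+qC)^{-1}H_\infty=Q^{-1}\mathbf1$ at $y_k$.
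\end{proof}

\section{The value of the zeta function}\label{sec:zeta}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fans} we may take $\Sigma=\Sigma_\L$. Define a row vector $W$, indexed by $\L^g$, by
$$W(y)=\sum_{\hat0=y_0<\dots<y_k=y}\ \prod_{i=1}^k m(y_{i-1},y_i)\frac{q^{\alpha(y_i)}}{1-q^{\alpha(y_i)}},$$
the sum being over chains in $\L^g$. Put $Y=WQ^{-1}$. By \eqref{eq:open} and Proposition \ref{prop:omega},
$$Z_g^{\Sigma,\alpha}(q)=Wm_\infty=\sum_{y\in\L^g}Y(y).$$
We have $Y(\hat0)=W(\hat0)=1$. For $y\ne\hat0$, removing the last element of a chain and using $m(y,y)=1$ gives $W(y)=q^{\alpha(y)}(Wm)(y)$. This says that $(YQ)(y)=q^{\alpha(y)}(Y\zeta)(y)$, or
\begin{equation}\label{eq:Y}
Y(y)=\sum_{z\in\L^g,\ z<y}Y(z)\Big(\frac{1-q^{d(z,y)}}{1-q^{\alpha(y)}}-1\Big).
\end{equation}
Iterating \eqref{eq:Y} and summing over $y$ gives the formula.
\end{proof}

\section{Inadmissible blowups}
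Let $\L$ be the lattice of rank two with three atoms. Blowing up one atom gives the face poset of a path with three vertices, each of standard weight $s+1$. No choice of Euler characteristics can then produce
$$Z_\L(s)=\frac{2-s}{(s+1)(3s+2)}.$$
In general we show that an inadmissible blowup loses a region which later blowups never recover.

Let $K(\L)\subseteq\R_{\ge0}^{\Irr(\L)}$ consist of the vectors whose support is nested for $\Irr(\L)$. Let $\widehat K(\L)\supseteq K(\L)$ consist of the nonnegative vectors whose support has an upper bound in $\L$. Consider the $B$-function $a_\L(y)=\sum_{z\in F(y)}\e_z$. By Proposition \ref{prop:fans} it is linear on the cones of $\Sigma_{\Irr(\L)}$, and so it is a bijection $T(\L)\to K(\L)$. For $\L'=\Bl_p\L$, let $\gamma:\R^{\Irr(\L')}\to\R^{\Irr(\L)}$ be the linear map that sends $\e_\epsilon$ to $a_\L(p)$ and fixes the other basis vectors. The transport of $a_\L$ is $\gamma\circ a_{\L'}$.

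\begin{lemma}\label{lemma:K}
With this notation:
\begin{enumerate}
\item $\gamma$ maps $\widehat K(\L')$ into $\widehat K(\L)$;
\item if $\xi\in\widehat K(\L')$ and $\gamma(\xi)\in K(\L)$, then $\xi\in K(\L')$;
\item if $p$ is admissible, then $\gamma$ is a bijection $K(\L')\to K(\L)$;
\item if $p$ is not admissible, then some point of $K(\L)$ is not in $\gamma(\widehat K(\L'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi\in\widehat K(\L')$. Its support is bounded by an element $y$ or $(p,y)$, with $y\not\ge p$.

$(1)$: The support of $\gamma(\xi)$ is bounded by $y$ or by $p\vee y$, respectively.

$(2)$: Let $I$ be an antichain of size at least two in the support of $\xi$. If $\epsilon\in I$, its join is $z\oplus\epsilon$ with $z\ne\hat0$, which is reducible. Otherwise $I$ lies in the support of $\gamma(\xi)$, so its join in $\L$ is reducible. This join lies in $[\hat0,y]$, which is the same interval in $\L$ and in $\L'$.

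$(3)$: By Lemma \ref{lemma:blowup}, $\gamma\circ a_{\L'}=a_\L\circ\beta$ on $T(\L')$, and $a_{\L'}$, $a_\L$ and $\beta$ are bijections.

$(4)$: Choose $z\ge p$ with $F(p)\not\subseteq F(z)$, and suppose that $\gamma(\xi)=a_\L(z)$. The coefficient of $\e_\epsilon$ in $\xi$ must be zero, so $\xi$ has support $F(z)$. Then $y\ge\bigvee F(z)=z\ge p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If (1) holds, Proposition \ref{prop:fans} gives a fan $\Sigma$, and Theorem \ref{main} gives (2) with $\chi(S)=\rk D(\Sigma,S)$.

Assume (2). Let $\Gamma$ be the composite of the maps $\gamma$. The set $K(\L_m)$ is the union of the cones $\R^S_{\ge0}$ with $S\in\Delta$, and each $\Gamma\e_A$ is nonnegative and nonzero. The weights that are $B$-functions are the functions $\alpha=\langle\lambda,a_\L\rangle$ with $\lambda\in\R_{>0}^{\Irr(\L)}$, and their transported values are $\alpha(A)=\langle\lambda,\Gamma\e_A\rangle$. Let $\mathrm{Leb}_S$ be Lebesgue measure on $\R_{\ge0}^S$, and put
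$$\chi^\circ(S)=\sum_{U\supseteq S}(-1)^{|U|-|S|}\chi(U),\qquad\nu=\sum_{S\in\Delta}\chi^\circ(S)\,\Gamma_*\mathrm{Leb}_S.$$
Then
$$Z_\L^\alpha=\sum_{S\in\Delta}\chi^\circ(S)\prod_{A\in S}\alpha(A)^{-1}=\int e^{-\langle\lambda,\xi\rangle}\,d\nu(\xi).$$
In the same way, the toric resolution $\Sigma_{\Irr(\L)}$ expresses $Z_\L^\alpha$ as the Laplace transform of a signed measure $\nu_\L$ on $K(\L)$. Both measures become finite after multiplication by $e^{-\langle\lambda,\xi\rangle}$, so uniqueness of the Laplace transform gives $\nu=\nu_\L$.

For a maximal cone $S$, the ring $D(\Sigma_{\Irr(\L)},S)$ is $\Z$. Hence $\nu_\L$ is Lebesgue measure on the relative interior of every maximal cone of $K(\L)$. On the other hand $\nu$ is carried by the closed set $\Gamma(K(\L_m))$. We conclude that $K(\L)\subseteq\Gamma(K(\L_m))$.

Suppose that $p_i$ is the first inadmissible centre. Let $\eta\in K(\L_i)$ be a point as in Lemma \ref{lemma:K}(4). By part (3) of that lemma its image $\xi_0$ lies in $K(\L)$, so $\xi_0=\Gamma(\xi_m)$ for some $\xi_m\in K(\L_m)$. By part (1) the intermediate images $\xi_j$ lie in $\widehat K(\L_j)$. By part (2) and ascending induction on $j$ they lie in $K(\L_j)$. Part (3) now gives $\xi_i=\eta$, so $\eta=\gamma(\xi_{i+1})$. This contradicts the choice of $\eta$, so all centres are admissible.

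Finally, $\Gamma$ is then injective on $K(\L_m)$. So the equality $\nu=\nu_\L$ determines $\chi^\circ$, and hence $\chi$.
\end{proof}

\section{Log resolutions}
We now leave toric geometry. Take $g=1$ and the standard weight. Let $X$ be the smooth complex toric variety of $\Sigma_\G$, for some building set $\G$, and let $X_A$ be its boundary divisors. Put
$$B=\sum_{A\in\G}(n_As+k_A-1)X_A.$$
A \emph{log resolution} is a proper birational morphism $\pi:V\to X$ with $V$ smooth, which is an isomorphism over the torus, and for which the preimage of the boundary is a simple normal crossings divisor $\bigcup_{i\in I}V_i$. Put $V_S=\bigcap_{i\in S}V_i$, and let $\alpha_i-1$ be the coefficient of $V_i$ in $K_{V/X}+\pi^*B$. For a smooth variety $U$, with weight filtration $W$ on its cohomology, put
$$\psi(U)=\sum_j(-1)^j\dim W_jH^j(U,\Q)\,q^{j/2}.$$

\begin{thm}\label{log}
For every finite meet-semilattice $\L$ and every log resolution $\pi$,
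$$\sum_{S\subseteq I}\psi(V_S)\prod_{i\in S}\Big(\frac{1-q}{1-q^{\alpha_i}}-1\Big)=Z_1^{\Sigma_\L,\alpha}(q).$$
\end{thm}
\begin{proof}
By Bittner \cite[Theorem 5.1]{Bittner}, the Grothendieck group of varieties over $X$ is generated by the smooth varieties that are proper over $X$. The relations are $[\emptyset]=0$ and $[\widetilde U]-[\widetilde C]=[U]-[C]$, where $\widetilde U$ is the blowup of $U$ in a smooth centre $C$ and $\widetilde C$ is the exceptional divisor. If $C$ has codimension $c$, the blowup and projective bundle formulas in cohomology give
$$\psi(\widetilde U)=\psi(U)+([c]_q-1)\psi(C),\qquad\psi(\widetilde C)=[c]_q\,\psi(C).$$
So $\mu[U]=q^{-\dim U}\psi(U)$, for $U$ smooth, connected and proper over $X$, respects the relations. Comparing $U\times\mathbb P^1$ with $U$ shows that $\mu$ turns multiplication by the class $\mathbb L$ of the affine line into multiplication by $q^{-1}$. Thus $\mu$ extends to the localisation $\mathcal M_X$ at $\mathbb L$.

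Let $s$ be a positive integer, so that $B$ is an effective divisor supported on the whole boundary. Let $N_i$ and $\nu_i-1$ be the coefficients of $V_i$ in $\pi^*B$ and in $K_{V/X}$. The series
$$\sum_{S\subseteq I}[V_S]\prod_{i\in S}\Big(\frac{(\mathbb L-1)\mathbb L^{-\nu_i}t^{N_i}}{1-\mathbb L^{-\nu_i}t^{N_i}}-1\Big)\in\mathcal M_X[[t]]$$
is independent of $\pi$. Up to a power of $\mathbb L$ it is the Denef--Loeser formula for the motivic zeta function of $B$, written with closed strata \cite[Chapter 7, Section 3.3]{CNS}. Apply $\mu$, put $t=q$ in the resulting rational function, and multiply by $q^{\dim X}$. Since $V_S$ has codimension $|S|$ and $\alpha_i=\nu_i+N_i$, this gives the left hand side of the theorem. So we may take $\pi$ to be the identity.

In that case $V_S$ is empty unless $S$ is nested, and then it is a smooth toric variety with Chow ring $D(\Sigma_\G,S)$ \cite{Brion}. For a smooth toric variety, $W_jH^j$ is a quotient of the cohomology of a smooth toric compactification, so it vanishes for odd $j$. For even $j$ it is the rational Chow group in codimension $j/2$, by Totaro \cite[Theorem 3]{Totaro}. Hence $\psi(V_S)=\chi_{\Sigma_\G}(S)$, and Theorem \ref{main} gives the equality. For fixed $q$ both sides are rational functions of $q^s$, so it holds for all $s>0$.
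\end{proof}

\section{Further results and remarks}
\subsection{An example}
The pentagon, with maximal chains $\hat0<a<b<\hat1$ and $\hat0<c<\hat1$, is neither ranked nor atomic. Here $E=\{a,b,c\}$, $d(\hat0,\hat1)=2$, and $d(y,z)=1$ for all other pairs $y<z$. The standard weights of $a,b,c,\hat1$ are $t,2t,t,3t$ with $t=s+1$. Theorem \ref{main} gives
$$Z_\L(s)=\frac1{3t}\Big(\frac1{2t^2}+\frac1t\Big)=\frac{2s+3}{6(s+1)^3}.$$

\subsection{Simplicial fans}
Let $\Sigma$ be any $g$-stable simplicial fan with support $T(\L)$. Theorem \ref{fans} and Proposition \ref{prop:omega} determine $\omega_\Sigma$, so \eqref{eq:inverse} is an explicit formula for the graded characters of all the rings $D(\Sigma,S)$.

Such a fan also computes the zeta function, even if it is not unimodular. Suppose that $g=1$ and that $\alpha$ is linear on its cones. Let $\operatorname{mult}(S)$ be the index of $\Z S$ in $\R S\cap\Z^E$. Summing $\omega(w)q^{\alpha(w)}$ cone by cone and letting $q\to1$ gives
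$$Z_\L^\alpha=\sum_{S\in\Sigma}\ \frac{\operatorname{mult}(S)}{\prod_{u\in S}\alpha(u)}\sum_{U\supseteq S}(-1)^{|U|-|S|}\rk D(\Sigma,U).$$

\subsection{The value at zero}
Van der Veer asked whether $Z_\L(0)=1$ for every matroid, and this was proved in \cite{JKU}. The property has a converse.

\begin{prop}
A finite lattice $\L$ is geometric if and only if $Z_{[\hat0,y]}(0)=1$ for all $y\in\L$.
\end{prop}
\begin{proof}
Take $g=1$, $\alpha(y)=k_y$ and $q\to1$ in \eqref{eq:Y}. Since $Z_{[\hat0,y]}(0)=\sum_{z\le y}Y(z)$, the condition says that $Y(y)=0$ for all $y\ne\hat0$. By \eqref{eq:Y} this holds if and only if $d(\hat0,y)=k_y$ for all $y$, which is true in a geometric lattice.

Conversely, assume these equalities. Then every $e\in E$ has $k_e=1$, so $\L$ is atomic. For an atom $e\not\le y$ we have $k_{y\vee e}=d(\hat0,y\vee e)\le k_y+1$, so $y\vee e$ covers $y$. An atomic lattice with this covering property is geometric.
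\end{proof}

\subsection{A single weight}
In Theorem \ref{sharp}(2) it is not enough to consider the standard weight. Let $\L$ consist of the sets $\emptyset,a,b,c,bc,abc$, so that $\alpha(y)=(s+1)|y|$. The atom $a$ is not admissible, and $\Bl_a\L$ is the boolean lattice of rank three. Blowing up its maximal building set gives a complex that contains the chains of $\L\setminus\{\hat0\}$ as a subcomplex, with the same standard weights. Extending $\rk D(\Sigma_\L,S)$ by zero gives a function $\chi$ that computes $Z_\L(s)$.

\end{document}
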